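\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\K}{{\Bbbk}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\pol}{{\Bbbk[x_1,\dots,x_n]}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rad}{{\mathfrak r}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title[Simple derivations and Mathieu--Zhao spaces]{On simple derivations whose
image is a Mathieu--Zhao space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\K$ be a field of characteristic zero. Sun and Yan conjectured that the
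image of a simple derivation of $\pol$, $n\geq 2$, is never a Mathieu--Zhao
space. We disprove this conjecture for every $n\geq 2$ and every $\K$, by
exhibiting simple derivations with integer coefficients whose image misses
infinitely many powers of each nonzero polynomial. The proof combines an exact
control of degrees with reduction modulo a prime. The same method shows that the
image of a generic derivation of degree at least two, in $n\geq2$ variables, is a
Mathieu--Zhao space.
\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be a field of characteristic zero and let $D$ be a $\K$-derivation of
$\pol$. Whereas the kernel of $D$ is a subalgebra, its image $\im(D)$ is in
general only a linear subspace. The following weakening of the notion of ideal,
due to Zhao \cite{Zh}, measures how far such a subspace is compatible with
multiplication.

\begin{defi}\label{defi:MZ}
The \emph{radical} of a linear subspace $M\subset\pol$ is the set
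\[
\rad(M)=\bigl\{f\in\pol \mathrel{:} f^m\in M \text{ for all } m\gg0\bigr\}.
\]
We say that $M$ is a \emph{Mathieu--Zhao space} if, given $f\in\rad(M)$ and
$g\in\pol$, one has $gf^m\in M$ for all $m\gg 0$.
\end{defi}

Van den Essen, Wright and Zhao raised in \cite{EWZ1} the problem of deciding for
which derivations $\im(D)$ is a Mathieu--Zhao space. They proved that it is so for
the locally finite derivations of $\K[x,y]$. They also showed that the Jacobian
conjecture in two variables is equivalent to the same assertion for the
divergence free derivations of $\K[x,y]$ whose image contains $1$.

We are interested in the case where $D$ is \emph{simple}, that is, where no ideal
other than $0$ and $\pol$ is mapped into itself by $D$. Here the earlier results
point in the opposite direction. Sun and Yan showed in \cite{SY1} that the image
is not a Mathieu--Zhao space for the simple derivations of Shamsuddin type, and
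for some simple derivations in three variables. In \cite{SY2} they studied a
further family:

\begin{thm}[{\cite[Theorem 4.2 and Proposition 2.2]{SY2}}]\label{thm:SY}
Let $a_0,a_1,a_2\in\K[x]$ and $D=y\partial_x+(a_2y^2+a_1y+a_0)\partial_y$.

$(a)$ $D$ is simple if and only if $a_0\in\K^*$, one of $a_1,a_2$ is nonconstant,
and $a_2\neq la_1-l^2a_0$ for all $l\in\K^*$.

$(b)$ If $D$ is simple and $a_2=0$, then $\im(D)$ is not a Mathieu--Zhao space.
\qed
\end{thm}

They proposed that this failure is a general feature of simple
derivations.\footnote{The paper \cite{SY1} is quoted from memory. None of our
proofs depends on it.}

\begin{conj}[\cite{SY1}]\label{conj:SY}
If $n\geq2$ and $D$ is a simple derivation of $\pol$, then $\im(D)$ is not a
Mathieu--Zhao space.
\end{conj}

Most known simple derivations have $1$ in their image, and for these the
conjecture merely says that $D$ is not surjective (Remark \ref{rem:MZ}). Simple
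derivations with $1\notin\im(D)$ were constructed by Jordan \cite{Jo}; see also
\cite{MMS}. To produce a counterexample of this second kind, one has to control
the powers of all polynomials.

The purpose of this paper is to show that Conjecture \ref{conj:SY} is false in
every dimension.

\begin{thm}\label{thm:main}
Let $n\geq 2$. The derivation
\[
D=y\,\partial_x+(xy^2+1)\,\partial_y+\sum_{i=1}^{n-2}x^i\,\partial_{z_i}
\]
of $\K[x,y,z_1,\dots,z_{n-2}]$ is simple, and $\rad\bigl(\im(D)\bigr)=\{0\}$. In
particular, $\im(D)$ is a Mathieu--Zhao space.
\end{thm}

Comparing leading coefficients in $D(h)=f^m$ leads to a linear differential
equation of first order in one variable. For certain fixed operators, such as the
one attached to the Hermite polynomials, equations of this type were studied by
arithmetic means in \cite{EWZ2}, \cite{EZ} and \cite{DEZ}. From these works we
take the idea of tying the exponent $m$ to a prime number. In our situation the
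operator changes with $m$, and its coefficient is an arbitrary nonconstant
polynomial.

The paper is organized as follows.

Section \ref{sec:prelim} gathers the standard facts that we need on simplicity
and on reduction modulo a prime.

In Section \ref{sec:first} we treat the equation in one variable (Proposition
\ref{pro:ode}), and deduce a condition on the leading terms of a derivation of
$\K[x,y]$ which forces its image to have zero radical (Corollary
\ref{cor:plane}).

In Section \ref{sec:simple} we show that all the simple derivations of Theorem
\ref{thm:SY} with $a_2$ nonconstant contradict Conjecture \ref{conj:SY}
(Corollary \ref{cor:SY}). We then add variables (Theorem \ref{thm:ext}) and prove
Theorem \ref{thm:main}.

In Section \ref{sec:generic} we prove by specialization that the image of a
generic derivation of degree at least two also has zero radical (Theorem
\ref{thm:generic}).

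\section{Preliminaries}\label{sec:prelim}

\begin{rem}\label{rem:MZ}
(1) A subspace $M$ with $\rad(M)=\{0\}$ is a Mathieu--Zhao space.

\noindent (2) A Mathieu--Zhao space that contains $1$ is the whole ring, as one
sees by taking $f=1$ in Definition \ref{defi:MZ}.
\end{rem}

\begin{defi}
Let $D$ be a derivation of $\pol$. An ideal $I$ with $D(I)\subset I$ is called
\emph{$D$-stable}. A \emph{Darboux polynomial} of $D$ is a nonzero polynomial $g$
that divides $D(g)$.
\end{defi}

Products of Darboux polynomials are Darboux polynomials. In two variables one has
the following well known criterion, where $\overline\K$ is an algebraic closure
of $\K$.

\begin{lem}\label{lem:darboux}
Let $\delta$ be a derivation of $\K[x,y]$ such that $\delta(x)$ and $\delta(y)$
generate the unit ideal. If every Darboux polynomial of $\delta$ in
$\overline{\K}[x,y]$ is constant, then $\delta$ is simple.
\end{lem}

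\begin{proof}
A nonzero proper $\delta$-stable ideal extends to an ideal of
$\overline{\K}[x,y]$ with the same properties. In characteristic zero the minimal
primes over a stable ideal are stable \cite{Se}. Such a prime cannot be maximal,
since it would then contain $\delta(x)$ and $\delta(y)$. Hence it is generated by
a nonconstant Darboux polynomial.
\end{proof}

The next lemma allows us to reduce modulo a prime over any field of
characteristic zero.

\begin{lem}\label{lem:local}
Let $S$ be a finite subset of a field $K$ of characteristic zero. For all but
finitely many primes $p$ there is a local subring $\cO\subset K$ that contains
$S$ and whose residue field has characteristic $p$.
\end{lem}

\begin{proof}
By the Nullstellensatz there is a homomorphism from $\Q[S]$ to a number field
$F$. It sends $\Z[S]$ into $\Z_F[1/N]$ for some $N\geq1$, where $\Z_F$ is the
ring of integers of $F$. If $p\nmid N$, we localize $\Z[S]$ at the preimage of a
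prime ideal of $\Z_F[1/N]$ containing $p$.
\end{proof}

\section{Powers in the image of a derivation: first results}\label{sec:first}

\subsection{A differential equation in one variable}\ %

\begin{pro}\label{pro:ode}
Let $K$ be a field of characteristic zero and let $c,d$ be positive integers. Let
$a,P\in K[x]$, with $\deg a\geq 1$ and $P\neq0$. Then there are infinitely many
$m\geq1$ for which the equation
\begin{equation}\label{eq:ode}
\varphi'+(dm-c)\,a\,\varphi=P^m
\end{equation}
has no solution $\varphi\in K[x]$.
\end{pro}

\begin{proof}
We may assume that $K$ is algebraically closed. Write $e=dm-c$, and let $\alpha$
be the leading coefficient of $a$. We use twice the following observation.

\begin{quote}
$(*)$ Let $\cO\subset K$ be a subring such that $a,P\in\cO[x]$ and $e\alpha$ is a
unit of $\cO$. Then every solution $\varphi\in K[x]$ of \eqref{eq:ode} belongs to
$\cO[x]$.
\end{quote}

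Indeed, let $\varphi=\sum b_ix^i$ and suppose that $j$ is the largest index with
$b_j\notin\cO$. The coefficient of $x^{j+\deg a}$ in $\varphi'+ea\varphi$ is the
sum of $e\alpha b_j$ and an $\cO$-linear combination of the $b_i$ with $i>j$. It
does not belong to $\cO$, although $P^m\in\cO[x]$. This proves $(*)$.

\medskip
\noindent\emph{First case: $a$ and $P$ are coprime.} Choose $g,h\in K[x]$ with
$gP+ha=1$. We show that \eqref{eq:ode} has no solution if $m=p$ is a sufficiently
large prime.

We take $p>c$ and $p>1+\deg a$. By Lemma \ref{lem:local} we may also assume that
there is a local ring $\cO\subset K$ containing $\alpha^{-1}$ and the
coefficients of $a,P,g,h$, with residue field $\kappa$ of characteristic $p$.
Then $e=dp-c$ is a unit of $\cO$. Denote reduction to $\kappa$ by a bar, and
consider the operator
\[
\nabla=\frac{d}{dx}-c\,\bar a:\kappa[x]\longrightarrow\kappa[x].
\]
If \eqref{eq:ode} has a solution, then $\bar P^p\in\im(\nabla)$ by $(*)$.

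On the other hand, for $w\in\kappa[x]$ the operator $(d/dx+w)^p$ on $\kappa[x]$
is multiplication by $w^p+w^{(p-1)}$. This is Jacobson's formula for the
$p$-curvature in rank one (see \cite[\S7.1]{Ka}). Since $p-1>\deg a$, we obtain
$\nabla^p(1)=(-c\bar a)^p$, so that $\bar a^p\in\im(\nabla)$. As $\nabla$
commutes with multiplication by $p$-th powers, it follows that
\[
1=\bar g^p\bar P^p+\bar h^p\bar a^p\in\im(\nabla).
\]
This is impossible, because $\deg\nabla(\psi)=\deg\psi+\deg a\geq 1$ for every
nonzero $\psi\in\kappa[x]$.

\medskip
\noindent\emph{Second case: $a$ and $P$ have a common root.} After a translation
this root is $0$. Let $\beta x^{\ell-1}$ and $\gamma x^{\nu}$ be the terms of
lowest degree of $a$ and $P$ respectively. Thus $\ell\geq2$ and $\nu\geq1$. The
primitive of $a$ that vanishes at $0$ has the form
\[
\frac{\beta}{\ell}\,x^\ell\bigl(1+xA(x)\bigr),\qquad A\in K[x].
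\]
By Lemma \ref{lem:local} we can fix a prime $p\nmid \ell\nu(d+\nu c)$ and a local
ring $\cO\subset K$, of residue characteristic $p$, that contains $\alpha^{-1}$,
$\gamma^{-1}$ and the coefficients of $a,P,A$. The binomial series of exponent
$1/\ell$ has coefficients in $\Z[1/\ell]\subset\cO$, hence
\[
u=x\bigl(1+xA(x)\bigr)^{1/\ell}\in x+x^2\cO[[x]].
\]
Therefore $\cO[[x]]=\cO[[u]]$, the series $dx/du$ has constant term $1$, and
$a\,dx=\beta u^{\ell-1}du$.

By the Chinese remainder theorem, infinitely many $m\geq1$ satisfy
\[
\ell\mid m\qquad\text{and}\qquad p\mid \nu m+1 .
\]
Suppose that \eqref{eq:ode} has a solution $\varphi$ for such an $m$. Since
$\nu e\equiv-(d+\nu c) \pmod p$, the integer $e$ is a unit of $\cO$. By $(*)$ we
can write $\varphi=\sum_{j\geq0}\varphi_ju^j$ with $\varphi_j\in\cO$; we put
$\varphi_j=0$ for $j<0$. Multiplying \eqref{eq:ode} by $dx/du$ gives
\[
\frac{d\varphi}{du}+e\beta u^{\ell-1}\varphi
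=\gamma^mu^{\nu m}+\text{terms of higher order},
\]
and so
\[
(j+1)\varphi_{j+1}+e\beta\,\varphi_{j+1-\ell}=
\begin{cases}0&\text{if } 0\leq j<\nu m,\\ \gamma^m&\text{if } j=\nu m.\end{cases}
\]
We have $\varphi_{1-\ell}=0$, because $\ell\geq2$. Taking
$j=0,\ell,2\ell,\dots,\nu m-\ell$ in turn, and using that $K$ has characteristic
zero, we find
\[
\varphi_1=\varphi_{\ell+1}=\dots=\varphi_{\nu m+1-\ell}=0 .
\]
For $j=\nu m$ there remains $(\nu m+1)\varphi_{\nu m+1}=\gamma^m$. The left hand
side lies in the maximal ideal of $\cO$ while the right hand side is a unit, a
contradiction.
\end{proof}

\subsection{Derivations with a prescribed leading part}\ %

Let $r\geq0$, and abbreviate $z=(z_1,\dots,z_r)$. We use the convention
$\deg_y0=-\infty$.

\begin{defi}\label{defi:type}
Let $c\geq1$ be an integer and let $a\in\K[x]$ be nonconstant. A derivation $D$
of $\K[x,y,z]$ is \emph{of type $(c,a)$} if
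\[
\deg_y\bigl(D(x)-y^c\bigr)<c,\qquad \deg_y\bigl(D(y)-ay^{c+1}\bigr)<c+1,
\]
and $\deg_yD(z_i)<c$ for $i=1,\dots,r$.
\end{defi}

\begin{lem}\label{lem:degree}
Let $D$ be of type $(c,a)$ and let $h\in\K[x,y,z]$. If $h\in\K[z]$, then
$\deg_yD(h)<c$. Otherwise, let $\varphi y^e$, with $\varphi\in\K[x,z]$, be the
leading term of $h$ with respect to $y$. Then $D(h)\neq0$, and its leading term
is
\[
(\partial_x\varphi+ea\varphi)\,y^{e+c}.
\]
\end{lem}

\begin{proof}
The first assertion is clear. For $\psi\in\K[x,z]$ and $j\geq0$, the Leibniz rule
gives
\[
D(\psi y^j)=(\partial_x\psi+ja\psi)\,y^{j+c}+\text{terms of lower degree in } y .
\]
So we only have to check that $\partial_x\varphi+ea\varphi\neq0$. If $e\geq1$,
its degree in $x$ is $\deg_x\varphi+\deg a$. If $e=0$, it equals $\partial_xh$,
which is nonzero because $h\in\K[x,z]\setminus\K[z]$.
\end{proof}

\begin{thm}\label{thm:radical}
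Let $D$ be of type $(c,a)$ and let $f\in\rad\bigl(\im(D)\bigr)$. Then
$f\in\K[x,z]$, and $f^m\in D\bigl(\K[z]\bigr)$ for all $m\gg0$.
\end{thm}

\begin{proof}
For each large $m$ choose $h_m$ with $D(h_m)=f^m$. Suppose that
$d=\deg_yf\geq1$, and let $Py^d$ be the leading term of $f$. If $dm\geq c$, Lemma
\ref{lem:degree} shows that $h_m$ has leading term $\varphi y^{dm-c}$, where
\[
\partial_x\varphi+(dm-c)\,a\,\varphi=P^m .
\]
Thus \eqref{eq:ode} has a solution over $K=\K(z)$ for all large $m$, which
contradicts Proposition \ref{pro:ode}.

Hence $f\in\K[x,z]$. Now $\deg_yD(h_m)\leq 0<c$, and Lemma \ref{lem:degree}
forces $h_m\in\K[z]$.
\end{proof}

\begin{cor}\label{cor:plane}
If $\delta$ is a derivation of $\K[x,y]$ of type $(c,a)$, then
$\rad\bigl(\im(\delta)\bigr)=\{0\}$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:radical} with $r=0$, and note that $\delta(\K)=0$.
\end{proof}

\section{Simple derivations: counterexamples in every dimension}
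\label{sec:simple}

\subsection{Two variables}\ %

If $a_2$ is nonconstant, the derivation in Theorem \ref{thm:SY} is of type
$(1,a_2)$. Part $(a)$ of that theorem and Corollary \ref{cor:plane} give at once:

\begin{cor}\label{cor:SY}
Let $a_0\in\K^*$ and $a_1,a_2\in\K[x]$. Assume that $a_2$ is nonconstant and that
$a_2\neq la_1-l^2a_0$ for all $l\in\K^*$. Then
$y\partial_x+(a_2y^2+a_1y+a_0)\partial_y$ is a simple derivation whose image is a
Mathieu--Zhao space. \qed
\end{cor}

To make Theorem \ref{thm:main} independent of Theorem \ref{thm:SY}, we include a
short proof of the simplicity statement that it requires. For $c=1$ this
statement is contained in \cite[Theorem 2.1]{SY2}.

\begin{lem}\label{lem:simple}
Let $c\geq0$ and let $a\in\K[x]$ be nonconstant. Then
$\delta=y^c\partial_x+(ay^{c+1}+1)\partial_y$ is a simple derivation of
$\K[x,y]$.
\end{lem}

\begin{proof}
We have $\delta(y)-ay\,\delta(x)=1$. By Lemma \ref{lem:darboux} it suffices to
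exclude a nonconstant Darboux polynomial $g\in\overline\K[x,y]$.

Let $\zeta$ be a primitive $(c+1)$-th root of unity, and let $\sigma$ be the
automorphism of $\overline\K[x,y]$ given by $\sigma(x)=x$, $\sigma(y)=\zeta y$.
Since $\delta\sigma=\zeta\sigma\delta$, the product
$G=\prod_{i=0}^c\sigma^i(g)$ is a nonconstant Darboux polynomial, and it is fixed
by $\sigma$. Write $\delta(G)=\lambda G$. Then
$\sigma(\lambda)=\zeta^{-1}\lambda$ and $\deg_y\lambda\leq c$, so
$\lambda=\mu y^c$ with $\mu\in\overline\K[x]$.

Let $G=\sum_{j=0}^NG_j(x)y^j$, with $G_N\neq0$. The coefficients of $y^{N+c}$ in
$\delta(G)=\lambda G$ give $G_N'+NaG_N=\mu G_N$. Hence $G_N$ divides $G_N'$, so
$G_N$ is constant and $\mu=Na$. As $G$ is nonconstant and fixed by $\sigma$, we
get $N\geq c+1$. With $H=G_{N-c-1}$, the coefficients of $y^{N-1}$ give
\[
(c+1)\,aH-H'=NG_N .
\]
The left hand side is either zero or nonconstant, whereas the right hand side is
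a nonzero constant.
\end{proof}

\subsection{Adding variables}\ %

We now adjoin primitives of $x,x^2,\dots,x^r$. That simplicity is preserved is an
instance of a result of Montagard, Pan and Rittatore
\cite[Proposition 4.11]{MPR}: a simple derivation $\delta$ of $\K[x,y]$ stays
simple after adjoining primitives of polynomials that are linearly independent
modulo $\im(\delta)$. In our case it also follows from the usual argument with
leading coefficients (compare \cite{Jo}), which we reproduce.

\begin{thm}\label{thm:ext}
Let $\delta$ be a simple derivation of $\K[x,y]$ of type $(c,a)$, and let
$r\geq0$. Then
\[
D=\delta+\sum_{i=1}^rx^i\,\partial_{z_i}
\]
is a simple derivation of $\K[x,y,z_1,\dots,z_r]$, and
$\rad\bigl(\im(D)\bigr)=\{0\}$.
\end{thm}

\begin{proof}
The derivation $D$ is again of type $(c,a)$, and
\begin{equation}\label{eq:Dz}
D(h)=\sum_{i=1}^r x^i\,\partial_{z_i}h\qquad\text{for all } h\in\K[z].
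\end{equation}

Let $f\in\rad\bigl(\im(D)\bigr)$. By Theorem \ref{thm:radical} and \eqref{eq:Dz},
for all large $m$ the polynomial $f^m$ is divisible by $x$ and has degree at most
$r$ in $x$. Then $x$ divides $f$, so $x^m$ divides $f^m$. Taking $m>r$, we
conclude that $f=0$.

To prove simplicity, we first note that $\ker(D)=\K$. Indeed, if $D(h)=0$, then
$h\in\K[z]$ by Lemma \ref{lem:degree}, and all the $\partial_{z_i}h$ vanish by
\eqref{eq:Dz}.

Let $I\neq0$ be a $D$-stable ideal. We regard its elements as polynomials in $z$
over $\K[x,y]$, and order the monomials in $z$ lexicographically. Let $z^\alpha$
be the least leading monomial of a nonzero element of $I$. The leading
coefficients of the elements of $I$ with leading monomial $z^\alpha$ form,
together with $0$, a nonzero ideal $J\subset\K[x,y]$. For $g\in\K[x,y]$ we have
\[
D(gz^\beta)=\delta(g)z^\beta+\text{terms with smaller monomials in } z,
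\]
so $J$ is $\delta$-stable. Thus $1\in J$, and $I$ contains an element $h$ with
leading term $z^\alpha$. All the monomials of $D(h)\in I$ are smaller than
$z^\alpha$, hence $D(h)=0$. Therefore $h$ is a nonzero constant, and $I$ is the
whole ring.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The derivation $y\partial_x+(xy^2+1)\partial_y$ is of type $(1,x)$, and it is
simple by Lemma \ref{lem:simple}. Apply Theorem \ref{thm:ext} with $r=n-2$, and
then Remark \ref{rem:MZ}(1).
\end{proof}

The following example shows that the condition $c\geq1$ in Definition
\ref{defi:type} is essential.

\begin{exa}\label{exa:family}
By Lemma \ref{lem:simple}, the derivations
$\delta_c=y^c\partial_x+(xy^{c+1}+1)\partial_y$ are simple for all $c\geq0$. We
claim that $\im(\delta_c)$ is a Mathieu--Zhao space if and only if $c\geq1$.

For $c\geq1$ this follows from Corollary \ref{cor:plane}. For $c=0$ we have
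$\delta_0(x)=1$. If $h$ has leading term $\varphi y^e$ with $e\geq1$, then
$\delta_0(h)$ has leading term $(\varphi'+ex\varphi)y^e$, whose coefficient is
nonconstant. If $h\in\K[x]$, then $\delta_0(h)\in\K[x]$. Hence
$y\notin\im(\delta_0)$, and Remark \ref{rem:MZ}(2) applies.
\end{exa}

Our results do not classify the simple derivations whose image is a
Mathieu--Zhao space. For instance, they say nothing about the derivations of
Theorem \ref{thm:SY} with $a_2\in\K^*$. They are, however, compatible with the
following replacement for Conjecture \ref{conj:SY}.

\begin{quest}
Let $D$ be a simple derivation of $\pol$, $n\geq2$. Is $\im(D)$ a Mathieu--Zhao
space exactly when $1\notin\im(D)$?
\end{quest}

\section{The image of a generic derivation}\label{sec:generic}

In this last section we drop simplicity and return to the general problem of
\cite{EWZ1}. Fix $n\geq2$ and $d\geq2$. By a \emph{form} we mean a homogeneous
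polynomial. Let $E=\sum_ix_i\partial_{x_i}$ and
\[
\Delta_0=x_1^{d-2}\bigl(x_1^2\,\partial_{x_2}+x_2E\bigr),
\]
a derivation whose coefficients are forms of degree $d$.

\begin{lem}\label{lem:model}
Let $\kappa$ be a field of characteristic zero, and let
$F\in\kappa[x_1,\dots,x_n]$ be a nonzero form of degree $b\geq1$. Then
$\Delta_0(F)\neq0$, and $F^m\notin\im(\Delta_0)$ for infinitely many $m$.
\end{lem}

\begin{proof}
Let $H$ be a nonzero form of degree $e\geq1$, and put
$\varphi=H|_{x_1=1}\neq0$. Since $E(H)=eH$, we have
\[
\Delta_0(H)|_{x_1=1}=\partial_{x_2}\varphi+e\,x_2\,\varphi .
\]
The degree in $x_2$ shows that this is nonzero, which proves the first assertion.

If $F^m\in\im(\Delta_0)$, then $F^m=\Delta_0(H)$ for a form $H$ of degree
$e=bm-(d-1)\geq 1$. With $P=F|_{x_1=1}$ we obtain
\[
\partial_{x_2}\varphi+\bigl(bm-(d-1)\bigr)x_2\,\varphi=P^m .
\]
Since $d-1\geq1$, the second assertion follows from Proposition \ref{pro:ode},
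applied over the field $\kappa(x_3,\dots,x_n)$.
\end{proof}

\begin{thm}\label{thm:generic}
Let $n,d\geq2$ and let $D=\sum_ia_i\partial_{x_i}$ be a derivation of $\pol$ with
$\deg a_i\leq d$ for all $i$. Assume that the coefficients $t_{i,\alpha}$ of
$x^\alpha$ in $a_i$, where $1\leq i\leq n$ and $|\alpha|=d$, are algebraically
independent over $\Q$. Then $\rad\bigl(\im(D)\bigr)=\{0\}$. In particular,
$\im(D)$ is a Mathieu--Zhao space.
\end{thm}

\begin{proof}
Let $\Delta=\sum t_{i,\alpha}x^\alpha\partial_{x_i}$. By hypothesis there is a
homomorphism $\Q[t_{i,\alpha}]\to\Q$ that sends the coefficients of $\Delta$ to
those of $\Delta_0$. The localization of $\Q[t_{i,\alpha}]$ at its kernel is
dominated by a valuation ring $V$ of $\K$ (see \cite[Theorem 10.2]{Ma}). The
residue field $\kappa$ of $V$ has characteristic zero, and $\Delta$ reduces to
$\Delta_0$.

Call a form \emph{primitive} if its coefficients lie in $V$ and its reduction to
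$\kappa$ is nonzero. Every nonzero form over $\K$ is a scalar multiple of a
primitive one. If $H$ is primitive of positive degree, then $\Delta(H)$ is
primitive by Lemma \ref{lem:model}. It follows that for nonconstant $h\in\pol$,
the leading form of $D(h)$ is the image under $\Delta$ of the leading form of
$h$. In particular, the nonzero elements of $\im(D)$ have degree at least $d$.

Suppose that $0\neq f\in\rad\bigl(\im(D)\bigr)$. Then $f$ is nonconstant, and
after scaling we may assume that its leading form $F$ is primitive. For all large
$m$ we can write
\[
F^m=\lambda_m\Delta(H_m),
\]
with $\lambda_m\in\K^*$ and $H_m$ primitive of positive degree. Both $F^m$ and
$\Delta(H_m)$ are primitive, so $\lambda_m$ is a unit of $V$. Reducing to
$\kappa$, we find that $\bar F^m\in\im(\Delta_0)$ for all large $m$. This
contradicts Lemma \ref{lem:model}.
\end{proof}

\begin{rem}
If $\K=\C$, the hypothesis of Theorem \ref{thm:generic} holds outside a countable
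union of hypersurfaces in the space of derivations of degree at most $d$. It
places no restriction on the terms of degree less than $d$.
\end{rem}

\begin{thebibliography}{EWZ2}

\bibitem[DEZ]{DEZ} H. Derksen, A. van den Essen, W. Zhao, \emph{The Gaussian
moments conjecture and the Jacobian conjecture}, Israel J. Math. 219 (2017),
917--928.

\bibitem[EWZ1]{EWZ1} A. van den Essen, D. Wright, W. Zhao, \emph{Images of
locally finite derivations of polynomial algebras in two variables}, J. Pure
Appl. Algebra 215 (2011), 2130--2134.

\bibitem[EWZ2]{EWZ2} A. van den Essen, D. Wright, W. Zhao, \emph{On the image
conjecture}, J. Algebra 340 (2011), 211--224.

\bibitem[EZ]{EZ} A. van den Essen, W. Zhao, \emph{Mathieu subspaces of univariate
polynomial algebras}, J. Pure Appl. Algebra 217 (2013), 1316--1324.

\bibitem[Jo]{Jo} D. A. Jordan, \emph{Differentially simple rings with no
invertible derivatives}, Quart. J. Math. Oxford 32 (1981), 417--424.

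\bibitem[Ka]{Ka} N. M. Katz, \emph{Algebraic solutions of differential equations
($p$-curvature and the Hodge filtration)}, Invent. Math. 18 (1972), 1--118.

\bibitem[Ma]{Ma} H. Matsumura, \emph{Commutative ring theory}, Cambridge
University Press, 1986.

\bibitem[MMS]{MMS} S. C. Mishra, D. Mondal, P. Shukla, \emph{A class of simple
derivations of polynomial ring $k[x_1,x_2,\ldots,x_n]$}, arXiv:2501.14415.

\bibitem[MPR]{MPR} P.-L. Montagard, I. Pan, A. Rittatore, \emph{On polynomial
automorphisms commuting with a simple derivation}, arXiv:2412.09519.

\bibitem[Se]{Se} A. Seidenberg, \emph{Differential ideals in rings of finitely
generated type}, Amer. J. Math. 89 (1967), 22--42.

\bibitem[SY1]{SY1} R. Sun, D. Yan, \emph{The images of some simple derivations},
preprint.

\bibitem[SY2]{SY2} R. Sun, D. Yan, \emph{Simple derivations and their images},
arXiv:2204.05069.

\bibitem[Zh]{Zh} W. Zhao, \emph{Generalizations of the image conjecture and the
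Mathieu conjecture}, J. Pure Appl. Algebra 214 (2010), 1200--1216.

\end{thebibliography}

\end{document}
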